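\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{spt}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the congruences for $\spt_\omega(n)$]
{A short proof of the Wang--Yang congruences for the smallest parts
function associated with $\omega(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F33, 11P83; Secondary 05A17, 11F11}
\keywords{partitions; smallest parts functions; congruences modulo powers
of 5; Eisenstein series; modular equations}

\begin{abstract}
Wang and Yang showed that the coefficient of $q^n$ in
$(2E_2(2\tau)-E_2(\tau))/(q^2;q^2)_\infty$ is divisible by $5^k$ whenever
$12n\equiv1\pmod{5^k}$, and deduced congruences for the smallest parts
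functions $\spt_\omega(n)$ and $\spt_{C5}(n)$. We give a short proof that can
be checked entirely by hand. It uses the classical quintic modular equation
behind Ramanujan's congruences for $p(n)$, together with five two-term
identities.
\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ count the partitions of $n$, so that
$\sum_{n\ge0}p(n)q^n=1/(q;q)_\infty$. Here $q=e^{2\pi i\tau}$ with $\tau$ in
the upper half plane $\mathbb H$, and $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$ for
$0\le n\le\infty$. Write $\delta_k$ for the least positive inverse of $24$
modulo $5^k$. Ramanujan's congruence
\begin{equation}\label{ram}
p(5^kn+\delta_k)\equiv0\pmod{5^k}
\end{equation}
follows from a modular equation of degree 5; see Watson \cite{Watson} or
Hirschhorn and Hunt \cite{HH}.

Andrews' function $\spt(n)$ is obtained by weighting each partition of $n$ by
the multiplicity of its smallest part. By \cite{Andrews},
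\begin{equation}\label{spt-gen}
\sum_{n\ge1}\spt(n)q^n=\frac1{(q;q)_\infty}\sum_{n\ge1}
\left(\frac{nq^n}{1-q^n}+\frac{(-1)^nq^{n(3n+1)/2}(1+q^n)}{(1-q^n)^2}\right),
\end{equation}
and Garvan \cite{Garvan} proved the following counterpart of \eqref{ram}:
\begin{equation}\label{garvan}
\spt(5^kn+\delta_k)\equiv0\pmod{5^{\lfloor(k+1)/2\rfloor}}.
\end{equation}

Keeping only the partitions in which every odd part is smaller than twice the
smallest part gives the function $\spt_\omega(n)$ of Andrews, Dixit and Yee,
which is attached to the third order mock theta function $\omega(q)$. By
\cite[Lemma 6.1]{ADY},
\begin{equation}\label{omega-gen}
\sum_{n\ge1}\spt_\omega(n)q^n=\frac1{(q^2;q^2)_\infty}\sum_{n\ge1}
\left(\frac{nq^n}{1-q^n}+\frac{(-1)^nq^{n(3n+1)}(1+q^{2n})}{(1-q^{2n})^2}\right).
\end{equation}
Garvan and Jennings-Shaffer studied the same function under the name
$\spt_{C1}(n)$, along with a companion given by
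\[
\sum_{n\ge1}\spt_{C5}(n)q^n=\sum_{n\ge1}
\frac{q^{n(n+1)/2}}{(1-q^n)^2(q^{n+1};q)_n(q^{2n+2};q^2)_\infty}.
\]
Their result \cite[Corollary 2.10]{GJS} states that
\begin{equation}\label{relation}
\spt_{C5}(n)=\spt_\omega(n)-\spt(n/2).
\end{equation}
Arithmetic functions are taken to vanish at nonintegral arguments.

L.~Wang \cite{LWang} conjectured congruences for $\spt_\omega(n)$ modulo all
powers of 5. Wang and Yang \cite{WY} settled the conjecture by studying the
integers $c(n)$ defined by
\[
\sum_{n\ge0}c(n)q^n=\frac{2E_2(2\tau)-E_2(\tau)}{(q^2;q^2)_\infty},
\qquad E_2(\tau)=1-24\sum_{n\ge1}\frac{nq^n}{1-q^n}.
\]
To state their results, let $\lambda_k$ be the least positive inverse of $12$
modulo $5^k$:
\[
\lambda_k=\frac{7\cdot5^k+1}{12}\quad(k\text{ odd}),\qquad
\lambda_k=\frac{11\cdot5^k+1}{12}\quad(k\text{ even}).
\]

\begin{theorem}[Wang and Yang]\label{thm-c}
If $k\ge1$ and $n\ge0$, then
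\[
c(5^kn+\lambda_k)\equiv0\pmod{5^k}.
\]
\end{theorem}

This is the main theorem, and the next two follow quickly from it.

\begin{theorem}[Wang and Yang]\label{thm-C5}
If $k\ge1$ and $n\ge0$, then
\[
\spt_{C5}(5^kn+\lambda_k)\equiv0\pmod{5^k}.
\]
\end{theorem}

\begin{theorem}[Wang and Yang]\label{thm-omega}
If $k\ge1$ and $n\ge0$, then
\begin{align}
\spt_\omega(2\cdot5^kn+\lambda_k)&\equiv0\pmod{5^k},\label{omega-odd}\\
\spt_\omega(2(5^kn+\delta_k))&\equiv0\pmod{5^{\lfloor(k+1)/2\rfloor}}.
\label{omega-even}
\end{align}
\end{theorem}

The proof of Theorem \ref{thm-c} in \cite{WY} follows the method of Paule and
Radu \cite{PR}. It needs a modular equation of level 10, twenty initial
identities, and 5-adic estimates for seven arrays. Smoot \cite{Smoot} found a
second proof, in a localized polynomial ring. It rests on ten identities, from
which fifty initial cases are assembled by computer. Baruah and Begum
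\cite{BB} obtained the cases $k\le4$ of \eqref{omega-odd} by dissections.

Recently W.~Wang \cite{WW1,WW2} proved general theorems that cover the
generating function of $c(n)$. Applied directly, they give about half of the
required exponent; for instance, \cite[Theorem C]{WW2} yields the modulus
$5^{\lfloor k/2\rfloor}$. A congruence of Bardhan and Saikia, which we know
only through its statement in \cite[Section 2.1]{WW1}, is equivalent by
\eqref{ram} to Theorem \ref{thm-c} for even arguments.

Our aim is to prove Theorem \ref{thm-c} with little more effort than
\eqref{ram} requires. Let $A(\tau)=2E_2(2\tau)-E_2(\tau)$. We use the same
generating functions $L_k$ as \cite{WY}, but expand them in terms of $A(\tau)$
and $A(5\tau)$, with coefficients that are polynomials in
$\eta(10\tau)^6/\eta(2\tau)^6$. This choice has three advantages. The only
modular equation needed is the classical one, with $q$ replaced by $q^2$. The
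factor $A(5\tau)$ can be pulled out of the operator $U_5$, so it requires no
new identities. Finally, the odd and even steps of the iteration are governed
by the same recurrence with the same initial values. Apart from the classical
data for $p(n)$, only five identities remain, each with two terms, and one
estimate replaces the seven in \cite{WY}.

The scheme of the induction is that of \cite{Watson,HH}. The classical modular
equation was combined with an Eisenstein series of level 5 by Garvan
\cite{Garvan}, and with those of level 1 by Wang and Yang \cite{WY2}. Modules
of rank two over a polynomial ring appear in \cite{PR,WY}. What we add is the
choice of module just described, and the identities and estimate that come
with it.

Section \ref{sec-pre} contains the five identities and the estimate, and
Section \ref{sec-proof} contains the proofs of Theorems
\ref{thm-c}--\ref{thm-omega}. The few Fourier coefficients that we need are
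computed in full in the Appendix.

\section{Preliminaries}\label{sec-pre}

With $\eta(\tau)=q^{1/24}(q;q)_\infty$, put
\begin{align*}
A&=2E_2(2\tau)-E_2(\tau)=1+24q+24q^2+\cdots,&
Z&=\frac{\eta(50\tau)}{\eta(2\tau)}=q^2+\cdots,\\
B&=A(\tau)-A(5\tau)=24q+24q^2+\cdots,&
Y&=\frac{\eta(10\tau)^6}{\eta(2\tau)^6}=q^2+\cdots.
\end{align*}
These four series have integer coefficients. We write $U$ for the operator
$U_5$:
\[
U(f)(\tau)=\frac15\sum_{r=0}^4f\Big(\frac{\tau+r}5\Big),\qquad
U\Big(\sum_na_nq^n\Big)=\sum_na_{5n}q^n.
\]
For Laurent series $f$ and $g$ in $q$ we have
$U(f(5\tau)g(\tau))=f(\tau)U(g)$. Since $Y(\tau)Y(5\tau)=Z^6$, it follows that
\begin{equation}\label{pull}
U(gY^j)=Y^{-j}U(gZ^{6j}),\qquad U(Bg)=U(Ag)-A\,U(g).
\end{equation}

We use three standard facts about modular forms. Orders at cusps are measured
in the local parameters of $\Gamma_0(10)$.
\begin{enumerate}
\item[(a)] The form $A$ lies in $M_2(\Gamma_0(2))$. The functions $Z$ and $Y$
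are modular on $\Gamma_0(50)$ and $\Gamma_0(10)$ respectively, and have no
zeros or poles in $\mathbb H$. The cusps of $\Gamma_0(10)$ other than $\infty$
are $1/d$ for $d=1,2,5$. There $\eta(10\tau)$ has order $d/24$, and $Y$ has
orders $-1,-2,1$ respectively. See \cite[Section 1.2]{DS} and
\cite[Theorems 1.64 and 1.65]{Ono}.
\item[(b)] If $f$ transforms with even weight under $\Gamma_0(50)$, then
$U(f)$ transforms with the same weight under $\Gamma_0(10)$
\cite[Lemma 7]{AL}.
\item[(c)] The space $M_2(\Gamma_0(10))$ has dimension 3
\cite[Theorem 3.5.1]{DS}. Its members $A$, $B$ and
$5E_2(5\tau)-E_2(\tau)=4+24q+72q^2+\cdots$ are linearly independent modulo
$q^3$, so any member that is $O(q^3)$ is zero.
\end{enumerate}

The middle column of the next table is classical. The last column holds the
five identities mentioned in the introduction.

\begin{lemma}\label{lem-initial}
The following evaluations hold.
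\[
\begin{array}{c|c|c}
m&U(Z^{-m})&U(AZ^{-m})\\ \hline
0&1&A+5B\\
1&-1&23A-25B\\
2&-1&-25A+25B\\
3&5&5A+BY^{-1}\\
4&-5&-125A+125B
\end{array}
\]
\end{lemma}

\begin{proof}
Let $u\in\{1,A\}$ and $0\le m\le4$. By (a) and (b), $G=U(uZ^{-m})$ is
holomorphic on $\mathbb H$ and transforms with weight 0 or 2 under
$\Gamma_0(10)$. As $\eta(10\tau+10r)$ is a constant multiple of
$\eta(10\tau)$, the product $\eta(10\tau)^mG$ is a linear combination of the
functions
\[
u\Big(\frac{\tau+r}5\Big)\,\eta\Big(\frac{2\tau+2r}5\Big)^m,\qquad0\le r\le4.
\]
These have nonnegative order at every cusp, because $u$ and $\eta$ do and this
property is preserved by substitutions from $\mathrm{GL}_2^+(\mathbb Q)$. So
for $d=1,2,5$ the order of $G$ at $1/d$ is at least $-md/24>-1$. Being an
integer, it is nonnegative. Hence $G$ can have a pole only at $\infty$.

Take $u=1$. The exponents of $q$ in $Z^{-m}$ are even and at least $-8$, so no
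negative one is divisible by 5. Thus $G$ has no pole at all and is constant.
Its value is the constant term of $Z^{-m}$, which is the coefficient of $q^m$
in $(q;q)_\infty^m$. These coefficients are $1,-1,-1,5,-5$ (see the Appendix).

Take $u=A$. The entries of the last column also have no pole away from
$\infty$. By (a), the only thing to check is that $B$ vanishes at $1/5$, where
$Y^{-1}$ has a simple pole. Put $h(\tau)=(\tau+1)^{-2}A(\tau/(\tau+1))$. Since
$A$ is invariant in weight 2 under
$\left(\begin{smallmatrix}1&0\\4&1\end{smallmatrix}\right)$, we have
\[
(5\tau+1)^{-2}B\Big(\frac{\tau}{5\tau+1}\Big)=h(\tau)-h(5\tau),
\]
which indeed tends to 0 as $\tau\to i\infty$. The Appendix shows that the two
sides of each identity differ by $O(q^3)$. Their difference therefore lies in
$M_2(\Gamma_0(10))$, and it vanishes by (c).
\end{proof}

The next lemma is the modular equation of Ramanujan and Watson
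\cite{Watson,HH}, written as a recurrence. We recall the usual derivation.

\begin{lemma}\label{lem-rec}
Let $u\in\{1,A\}$ and $V_m=U(uZ^m)$. For every $m\in\mathbb Z$,
\begin{equation}\label{rec}
V_m=Y\,(25V_{m-1}+25V_{m-2}+15V_{m-3}+5V_{m-4}+V_{m-5}).
\end{equation}
\end{lemma}

\begin{proof}
Let $z_r=1/Z((\tau+r)/5)$ for $0\le r\le4$. By Lemma \ref{lem-initial}, the
first four power sums of the $z_r$ are $-5,-5,25,-25$. By Newton's identities,
their first four elementary symmetric functions are $-5,15,-25,25$. With
$\zeta=e^{2\pi i/5}$, the product $\prod_r(1-\zeta^{2nr}q^{2n/5})$ equals
$1-q^{2n}$ if $5\nmid n$ and $(1-q^{2n/5})^5$ if $5\mid n$. Hence
$\prod_rz_r=q^{-2}(q^2;q^2)_\infty^6/(q^{10};q^{10})_\infty^6=Y^{-1}$, and so
\[
1=Y\,(25z_r+25z_r^2+15z_r^3+5z_r^4+z_r^5).
\]
Multiply by $u((\tau+r)/5)z_r^{-m}$ and average over $r$.
\end{proof}

We now arrange the functions $AY^j$ and $BY^j$ in a single sequence:
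\[
f_{3j}=AY^j=q^{2j}+\cdots,\qquad
f_{3j+2}=BY^j=24q^{2j+1}+\cdots\qquad(j\in\mathbb Z).
\]
Indices $n\equiv1\pmod3$ are not used, and are omitted from all sums involving
$f_n$. The order of $f_n$ in $q$ is strictly increasing in $n$, and it is
positive exactly when $n\ge2$.

Write $\pi(a)$ for the exponent of 5 in an integer $a$, with $\pi(0)=\infty$.
For $d\in\mathbb Z$, let $\M(d)$ be the additive group of finite sums
\[
\sum_na_nf_n\qquad\text{with } a_n\in\mathbb Z\text{ and }6\pi(a_n)\ge5n-d.
\]
These groups increase with $d$. Since $Yf_n=f_{n+3}$, they satisfy
\begin{equation}\label{rule}
5^eY^j\M(d)\subseteq\M(d+15j-6e)\qquad(e\ge0,\ j\in\mathbb Z).
\end{equation}

\begin{lemma}\label{lem-est}
For $n\ge0$ with $n\not\equiv1\pmod 3$, and for $\eps\in\{0,1\}$, we have
\[
U(Z^\eps f_n)\in\M(n+3\eps+4).
\]
\end{lemma}

\begin{proof}
We first show that, for all $m\ge-4$,
\begin{equation}\label{claim}
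U(AZ^m)\in\M(3m+4),\qquad A\,U(Z^m)\in\M(3m+6).
\end{equation}
Note that $BY^{-1}=f_{-1}$, $A=f_0$ and $B=f_2$. For $m=0,-1,-2,-3,-4$ in
turn, Lemma \ref{lem-initial} places $U(AZ^m)$ in $\M(d)$ with
$d=4,0,-2,-5,-8$, and places $A\,U(Z^m)$ in $\M(d)$ with $d=0,0,0,-6,-6$. So
\eqref{claim} holds for these $m$.

Both sequences in \eqref{claim} satisfy \eqref{rec}. Suppose that
$V_{m-l}\in\M(d-3l)$ for $1\le l\le5$. By \eqref{rule}, the five terms on the
right of \eqref{rec} lie in
\[
\M(d),\quad\M(d-3),\quad\M(d),\quad\M(d-3),\quad\M(d)
\]
respectively, so $V_m\in\M(d)$. This proves \eqref{claim} by induction.

The second formula in \eqref{pull} now gives $U(BZ^m)\in\M(3m+6)$ for
$m\ge-4$. For $j\ge0$, the first formula in \eqref{pull} and \eqref{rule} then
give
\begin{align*}
U(Z^\eps f_{3j})&=Y^{-j}U(AZ^{6j+\eps})\in\M(3j+3\eps+4),\\
U(Z^\eps f_{3j+2})&=Y^{-j}U(BZ^{6j+\eps})\in\M(3j+3\eps+6).\qedhere
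\end{align*}
\end{proof}

\section{Proofs of the theorems}\label{sec-proof}

Let $\eps_k=1$ for even $k$ and $\eps_k=0$ for odd $k$. As in \cite{WY}, set
\[
L_0=A,\qquad L_{k+1}=U(Z^{\eps_k}L_k)\quad(k\ge0).
\]
Then for $k\ge1$,
\begin{equation}\label{Lk}
L_k=\Phi_k\sum_{n\ge0}c(5^kn+\lambda_k)q^{n+1},\qquad
\Phi_k=\begin{cases}(q^{10};q^{10})_\infty,&k\text{ odd},\\
(q^2;q^2)_\infty,&k\text{ even}.\end{cases}
\end{equation}
Indeed, the case $k=1$ comes from applying $U$ to
$ZL_0=(q^{50};q^{50})_\infty\sum_nc(n)q^{n+2}$. In general
$Z^{\eps_k}\Phi_k(q)=q^{2\eps_k}\Phi_{k+1}(q^5)$, so passing from $L_k$ to
$L_{k+1}$ selects the terms of the sum with $n\equiv4-2\eps_k\pmod5$. This
gives \eqref{Lk} for $k+1$, because
\begin{equation}\label{lambda}
\lambda_{k+1}=\lambda_k+(4-2\eps_k)5^k.
\end{equation}

\begin{theorem}\label{thm-L}
For each $k\ge0$ there are integers $a(k,n)$, almost all zero, such that
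\[
L_k=5^k\sum_{n\ge0}a(k,n)f_n,\qquad 6\pi(a(k,n))\ge n-3+\eps_k.
\]
\end{theorem}

\begin{proof}
The case $k=0$ is clear, since $L_0=f_0$. Assume the statement for $k$ and
write $\eps=\eps_k$. By Lemma \ref{lem-est} and \eqref{rule}, each term
$a(k,n)U(Z^\eps f_n)$ lies in
\[
\M\big((n+3\eps+4)-(n-3+\eps)\big)=\M(7+2\eps).
\]
Therefore $L_{k+1}=5^k\sum_nb_nf_n$, a finite sum with integer coefficients
satisfying
\begin{equation}\label{bn}
6\pi(b_n)\ge5n-7-2\eps.
\end{equation}
By \eqref{Lk} we have $L_{k+1}=O(q)$, so only indices $n\ge2$ occur. For these
the right side of \eqref{bn} is positive, and hence $a(k+1,n)=b_n/5$ is an
integer.

As $\eps_{k+1}=1-\eps$, it remains to show that $6\pi(b_n/5)\ge n-2-\eps$.
This is trivial for $n=2$. For $n\ge3$, \eqref{bn} gives
\[
6\pi(b_n/5)\ge5n-13-2\eps=(n-2-\eps)+(4n-11-\eps)\ge n-2-\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-c}]
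Theorem \ref{thm-L} shows that $L_k\in5^k\mathbb Z[[q]]$. Now use \eqref{Lk}
and the fact that $\Phi_k$ is a unit of $\mathbb Z[[q]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C5}]
Replace $q$ by $q^2$ in \eqref{spt-gen} and subtract the result from
\eqref{omega-gen}. In view of \eqref{relation}, this yields
\[
24\sum_{n\ge1}\spt_{C5}(n)q^n=\frac{E_2(2\tau)-E_2(\tau)}{(q^2;q^2)_\infty}
=\sum_{n\ge0}c(n)q^n-\frac{E_2(2\tau)}{(q^2;q^2)_\infty}.
\]
The logarithmic derivative of $1/(q;q)_\infty$ shows that
$\sum_n(24n-1)p(n)q^n=-E_2(\tau)/(q;q)_\infty$. We recover the formula
\[
24\spt_{C5}(N)=c(N)+(12N-1)p(N/2)
\]
of \cite{WY}. For $N=5^kn+\lambda_k$, both $c(N)$ and $12N-1$ are multiples of
$5^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-omega}]
We argue as in \cite{WY}. Both $N=2\cdot5^kn+\lambda_k$ and
$N=2(5^kn+\delta_k)$ satisfy $12N\equiv1\pmod{5^k}$. So by \eqref{relation}
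and Theorem \ref{thm-C5},
\[
\spt_\omega(N)\equiv\spt(N/2)\pmod{5^k}.
\]
Since $\lambda_1=3$, every $\lambda_k$ is odd by \eqref{lambda}. The right
side therefore vanishes for the first choice of $N$, which gives
\eqref{omega-odd}. For the second choice, Garvan's congruence \eqref{garvan}
gives \eqref{omega-even}.
\end{proof}

\begin{rem}
Taking $u=A$ and $m=1$ in \eqref{rec} makes the first case of Theorem
\ref{thm-c} explicit:
\[
(q^{10};q^{10})_\infty\sum_{n\ge0}c(5n+3)q^{n+1}=5B+125AY
=120q+245q^2+3480q^3+\cdots.
\]
Taking $u=1$ instead gives $U(Z)=5Y$, which is Ramanujan's identity for
$\sum_np(5n+4)q^n$.
\end{rem}

\section{Appendix}

Here we compute the coefficients used in Lemma \ref{lem-initial}. We have
$A=24\sum_ns(n)q^n$, where $s(n)=0$ for $n<0$, $s(0)=1/24$, and $s(n)$ is the
sum of the odd divisors of $n$ for $n\ge1$. The values $s(1),\dots,s(18)$ are
\[
1,\ 1,\ 4,\ 1,\ 6,\ 4,\ 8,\ 1,\ 13,\ 6,\ 12,\ 4,\ 14,\ 8,\ 24,\ 1,\ 18,\ 13.
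\]
Write $(q;q)_\infty^m=\sum_le_m(l)q^l$. Modulo $q^{10}$,
\begin{align*}
(q;q)_\infty&\equiv1-q-q^2+q^5+q^7,\\
(q;q)_\infty^2&\equiv1-2q-q^2+2q^3+q^4+2q^5-2q^6-2q^8-2q^9,\\
(q;q)_\infty^3&\equiv1-3q+5q^3-7q^6,\\
(q;q)_\infty^4&\equiv1-4q+2q^2+8q^3-5q^4-4q^5-10q^6+8q^7+9q^8.
\end{align*}
We have $Z^{-m}=q^{-2m}(q^2;q^2)_\infty^m(1+O(q^{50}))$. So for $0\le m\le4$
and $n\le2$, the coefficient of $q^n$ in $\frac1{24}U(AZ^{-m})$ is
$\sum_le_m(l)s(5n+2m-2l)$. Writing out every nonzero term gives, up to
$O(q^3)$,
\begin{align*}
\tfrac1{24}U(A)&=\tfrac1{24}+6q+6q^2,\\[3pt]
\tfrac1{24}U(AZ^{-1})&=(1-\tfrac1{24})+(8-6-4)q+(4-6-1+1)q^2\\
&=\tfrac{23}{24}-2q-2q^2,\\[3pt]
\tfrac1{24}U(AZ^{-2})&=(1-2-\tfrac1{24})+(13-16-6+8+1)q\\
&\qquad+(8-8-6+2+4+2-2)q^2\\
&=-\tfrac{25}{24},\\[3pt]
\tfrac1{24}U(AZ^{-3})&=q^{-1}+(4-3+\tfrac5{24})+(12-39+30)q+(1-24+30-7)q^2\\
&=q^{-1}+\tfrac{29}{24}+3q,\\[3pt]
\tfrac1{24}U(AZ^{-4})&=(4-4)q^{-1}+(1-16+2+8-\tfrac5{24})\\
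&\qquad+(14-48+26+64-30-16-10)q\\
&\qquad+(13-4+16+32-30-4-40+8+9)q^2\\
&=-\tfrac{125}{24}.
\end{align*}
On the other hand, $B=24(q+q^2+4q^3+q^4)+O(q^5)$ and
$Y^{-1}=q^{-2}-6+O(q^2)$. Hence, for any constants $a$ and $b$,
\begin{align*}
\tfrac1{24}(aA+bB)&=\tfrac a{24}+(a+b)(q+q^2)+O(q^3),\\
\tfrac1{24}BY^{-1}&=q^{-1}+1-2q-5q^2+O(q^3).
\end{align*}
Thus each entry in the last column of Lemma \ref{lem-initial} agrees with
$U(AZ^{-m})$ up to $O(q^3)$.

\begin{thebibliography}{99}

\bibitem{Andrews} G.~E. Andrews, The number of smallest parts in the
partitions of $n$, J. Reine Angew. Math. 624 (2008), 133--142.

\bibitem{ADY} G.~E. Andrews, A. Dixit and A.~J. Yee, Partitions associated
with the Ramanujan/Watson mock theta functions $\omega(q)$, $\nu(q)$ and
$\phi(q)$, Res. Number Theory 1 (2015), Art. 19.

\bibitem{AL} A.~O.~L. Atkin and J. Lehner, Hecke operators on $\Gamma_0(m)$,
Math. Ann. 185 (1970), 134--160.

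\bibitem{BB} N.~D. Baruah and N.~M. Begum, Generating functions and
congruences for some partition functions related to mock theta functions,
arXiv:1908.07741.

\bibitem{DS} F. Diamond and J. Shurman, A First Course in Modular Forms,
Grad. Texts in Math. 228, Springer, 2005.

\bibitem{Garvan} F.~G. Garvan, Congruences for Andrews' spt-function modulo
powers of 5, 7 and 13, Trans. Amer. Math. Soc. 364 (2012), 4847--4873.

\bibitem{GJS} F.~G. Garvan and C. Jennings-Shaffer, Exotic Bailey--Slater
spt-functions II: Hecke--Rogers-type double sums and Bailey pairs from groups
A, C, E, Adv. Math. 299 (2016), 605--639.

\bibitem{HH} M.~D. Hirschhorn and D.~C. Hunt, A simple proof of the Ramanujan
conjecture for powers of 5, J. Reine Angew. Math. 326 (1981), 1--17.

\bibitem{Ono} K. Ono, The Web of Modularity, CBMS Regional Conf. Ser. in
Math. 102, Amer. Math. Soc., 2004.

\bibitem{PR} P. Paule and C.-S. Radu, The Andrews--Sellers family of
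partition congruences, Adv. Math. 230 (2012), 819--838.

\bibitem{Smoot} N.~A. Smoot, A single-variable proof of the omega SPT
congruence family over powers of 5, arXiv:2004.03944.

\bibitem{LWang} L. Wang, New congruences for partitions related to mock theta
functions, J. Number Theory 175 (2017), 51--65.

\bibitem{WY} L. Wang and Y. Yang, The smallest parts function associated with
$\omega(q)$, arXiv:1812.00379.

\bibitem{WY2} L. Wang and Y. Yang, Moments of ranks and cranks, and quotients
of Eisenstein series and the Dedekind eta function, arXiv:1902.00361.

\bibitem{WW1} W. Wang, $\ell$-adic properties of modular forms of
half-integral weight with eta-quotient multipliers, arXiv:2611.36247.

\bibitem{WW2} W. Wang, Divisibility of Fourier coefficients and the
$U_p$-operator on weakly holomorphic modular forms, arXiv:2612.46162.

\bibitem{Watson} G.~N. Watson, Ramanujans Vermutung \"uber
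Zerf\"allungsanzahlen, J. Reine Angew. Math. 179 (1938), 97--128.

\end{thebibliography}
\end{document}
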